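\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\spic}{\mathrm{spic}}
\newcommand{\der}{\stackrel{*}{\Rightarrow}}
\newcommand{\prusa}{Pr{\r{u}}{\v s}a}

\begin{document}

\title{A short proof of polynomial-time parsing\\ for regional tile grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial-time parsing for regional tile grammars}
\institute{}
\maketitle

\begin{abstract}
Regional tile grammars extend context-free string grammars to pictures, and
include several classical two-dimensional models. Pradella, Cherubini and
Crespi Reghizzi showed that their languages can be recognized in polynomial
time. We give a shorter proof, with the same recognition matrix and the same
time bound. The rewriting steps that fit inside the input picture are the
productions of an ordinary string grammar of polynomial size, and the picture
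is accepted exactly when that grammar derives the empty word. No normal form
and no analysis of tile sets is needed. An independent counting remark then
lowers the exponent.
\end{abstract}

\section{Introduction}

Context-free (CF) string grammars owe much of their usefulness to
polynomial-time parsing, the classical example being the Cocke-Kasami-Younger
(CKY) algorithm \cite{CKY}. This property is easily lost in two dimensions.
Membership is NP-complete for some tiling systems \cite{GR,LMN}, and hence for
some tile grammars \cite{TRG}, which are more general. It stays polynomial when
rules assemble pictures by horizontal and vertical concatenation
\cite{SH,Kolam}, or along a grid, as in \prusa{}'s grammars \cite{Prusa}.

Cherubini, Crespi Reghizzi and Pradella \cite{MFCS,PCC} brought these tractable
models together in the class of \emph{regional tile grammars} (RTG). Here a
rule paints a rectangle with nonterminals, subject to a set of permitted tiles,
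and each nonterminal that is used fills one rectangular region. Their main
theorem says that, for a fixed RTG with nonterminal set $N$, membership of an
$m\times n$ picture can be decided in polynomial time. The bound in
\cite{PCC} is $O((m^2n^2)^{|N|+1})$.

That argument, the only one known to us, starts by preparing the grammar.
Regional pictures are characterized by the acyclicity of two adjacency graphs,
tile sets are split into so-called simple regional ones, and chain rules are
removed. A CKY table is then filled by a procedure that compares rectangles
with the adjacency graphs, and a further lemma relates this procedure to
derivations.

We show that all these steps can be left out. To find out whether an
arrangement of rectangles is allowed by a rule, it is enough to paint it and
look at its tiles. Each allowed arrangement becomes a production of a string
grammar, whose derivations copy those of the RTG step by step. What remains is
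the textbook test for deriving the empty word.

From \cite{PCC} we keep one observation: an arrangement has at most one
rectangle per nonterminal, so there are polynomially many. Indexing
nonterminals by positions of the input goes back to Bar-Hillel, Perles and
Shamir \cite{BPS}, and Lang \cite{Lang} developed it into a general view of
parsing. Our contribution is to notice that these two ideas suffice. No result
of the cited papers is assumed in the proof.

Sections \ref{sec:basic} and \ref{sec:rtg} fix the notation and recall the
grammar model. Section \ref{sec:parsing} contains the parser and the whole
proof of the theorem. Section \ref{sec:comparison}, on which the proof does not
depend, compares the parser with earlier ones and sharpens the time bound. A
brief summary closes the paper.

\section{Basic definitions}\label{sec:basic}

We use the terminology of \cite{GR,PCC}.

\begin{definition}
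A \emph{picture} $p$ of size $(m,n)$, with $m,n\ge1$, is an $m\times n$ array
of symbols. Its \emph{domain} is
$\dom(p)=\{1,\dots,m\}\times\{1,\dots,n\}$, whose elements we call pixels. A
\emph{subdomain} is a nonempty rectangle
$(i,j;k,l)=\{i,\dots,k\}\times\{j,\dots,l\}\subseteq\dom(p)$. We write $D(p)$
for the set of subdomains, and $\spic(p,d)$ for the picture that $p$ shows on
$d\in D(p)$.
\end{definition}

Note that $|D(p)|\le m^2n^2$.

\begin{definition}
A \emph{tile} is a picture of size $(2,2)$, and $\llbracket p\rrbracket$ is the
set of tiles that occur in $p$. Surrounding $p$ with a frame of the special
symbol $\#$ gives $\hat p$. For a set $\omega$ of tiles over $N\cup\{\#\}$, the
\emph{local language} $LOC(\omega)$ consists of the pictures $s$ over $N$ with
$\llbracket\hat s\rrbracket\subseteq\omega$.
\end{definition}

\begin{definition}
A \emph{homogeneous partition} of a picture divides its domain into subdomains,
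called \emph{blocks}, each filled with a single symbol, its \emph{label}. The
partition is \emph{strong} if blocks that touch along an edge have different
labels, and \emph{regional} if all its labels are different. A picture with a
regional partition is itself called \emph{regional}.
\end{definition}

The blocks of a strong partition are the maximal edge-connected sets of pixels
holding the same symbol. So a picture $s$ has at most one strong partition,
written $\Pi(s)$. A regional partition is strong, and therefore equals
$\Pi(s)$.

\section{Regional tile grammars}\label{sec:rtg}

\begin{definition}
A \emph{regional tile grammar} $G=(\Sigma,N,S,R)$ has disjoint finite alphabets
$\Sigma$ of terminals and $N$ of nonterminals, a start symbol $S\in N$, and a
finite set $R$ of rules. For $A\in N$, a rule is either
\begin{itemize}
\item of \emph{fixed size}, $A\to t$ with $t\in\Sigma$, or
\item of \emph{variable size}, $A\to\omega$, where $\omega$ is a set of tiles
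over $N\cup\{\#\}$ and every picture in $LOC(\omega)$ is
regional.\footnote{In \cite{PCC} so-called concave tiles are also excluded from
$\omega$. We shall not need this restriction.}
\end{itemize}
\end{definition}

\begin{definition}
A \emph{derivation step} acts on a pair $(q,\pi)$, where $q$ is a picture over
$\Sigma\cup N$ and $\pi$ is a homogeneous partition of it. It selects a block
$e\in\pi$ with a label $A\in N$, and does one of the following.
\begin{itemize}
\item If $e$ is a single pixel and $A\to t\in R$, it writes $t$ on $e$.
\item If $A\to\omega\in R$ and $s\in LOC(\omega)$ has the size of $e$, it writes
$s$ on $e$, and replaces $e$ in $\pi$ by the blocks of $\Pi(s)$, translated to
the position of $e$.
\end{itemize}
For a picture $p$ over $\Sigma$, we write $A\der_G p$ if finitely many steps
lead from $\dom(p)$ filled with $A$, taken as one block, to $p$ partitioned
into single pixels. The \emph{language} of $G$ is $L(G)=\{p\mid S\der_G p\}$.
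\end{definition}

\begin{example}\label{ex:squares}
The following RTG generates the square pictures of $a$'s. Its first rule peels
off the last row and the last column.
{\small
\[
S\to\left\llbracket\begin{array}{ccccc}
\#&\#&\#&\#&\#\\ \#&S&S&V&\#\\ \#&S&S&V&\#\\ \#&H&H&A&\#\\ \#&\#&\#&\#&\#
\end{array}\right\rrbracket\mid a;\quad
V\to\left\llbracket\begin{array}{ccc}
\#&\#&\#\\ \#&A&\#\\ \#&V&\#\\ \#&V&\#\\ \#&\#&\#
\end{array}\right\rrbracket\mid a;\quad
H\to\left\llbracket\begin{array}{ccccc}
\#&\#&\#&\#&\#\\ \#&A&H&H&\#\\ \#&\#&\#&\#&\#
\end{array}\right\rrbracket\mid a;\quad
A\to a.
\]}
\end{example}

As in \cite{PCC}, the \emph{parsing problem} asks whether an input picture
belongs to $L(G)$, for a fixed $G$. Constants in $O(\cdot)$ may depend on $G$,
and we count operations of a random access machine.

\section{Parsing for regional tile grammars}\label{sec:parsing}

Fix an RTG $G=(\Sigma,N,S,R)$, an order on $N$, and an input picture $p$ of
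size $(m,n)$.

\begin{definition}\label{def:item}
An \emph{item} is a pair $(A,d)\in N\times D(p)$. The CF string grammar $G_p$
has the items as its nonterminals, no terminals, and these productions:
\begin{itemize}
\item[(a)] $(A,d)\to\varepsilon$, whenever $d$ is a single pixel, $p$ holds $t$
there, and $A\to t\in R$;
\item[(b)] $(A,d)\to(B_1,d_1)\cdots(B_k,d_k)$, whenever $B_1<\dots<B_k$, the
subdomains $d_1,\dots,d_k$ partition $d$, and filling each $d_i$ with $B_i$
gives a picture in $LOC(\omega)$ for some rule $A\to\omega\in R$.
\end{itemize}
An item is \emph{erasable} if it derives the empty word $\varepsilon$ in $G_p$.
\end{definition}

For instance, take the grammar of Example \ref{ex:squares} and the $2\times2$
picture of $a$'s. One production rewrites $(S,\dom(p))$ into four one-pixel
items, with labels $S,V,H,A$. Each of the four is erased by a production of
type (a).

The parser, shown in Figure \ref{fig:parse}, is the usual computation of the
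erasable nonterminals of a CF grammar. Its set $\mathfrak M$ is the recognition
matrix of \cite{PCC}, with $(A,d)\in\mathfrak M$ in place of
$A\in\mathfrak M(d)$.

\begin{figure}[ht]
\begin{tabbing}
\quad\=\quad\=\quad\=\kill
\textbf{Procedure} \textit{Parse}$(p)$:\\
\>list the productions of $G_p$; set $\mathfrak M:=\emptyset$;\\
\>\textbf{repeat}\\
\>\>\textbf{for each} production $X\to Y_1\cdots Y_k$ of $G_p$, $k\ge0$:\\
\>\>\>\textbf{if} $Y_1,\dots,Y_k$ are all in $\mathfrak M$ \textbf{then} add
$X$ to $\mathfrak M$;\\
\>\textbf{until} a whole pass leaves $\mathfrak M$ unchanged;\\
\>\textbf{accept} iff $(S,\dom(p))\in\mathfrak M$.
\end{tabbing}
\caption{The parser.}\label{fig:parse}
\end{figure}

\subsection{Correctness and complexity}

\begin{lemma}\label{lem:sim}
The item $(A,d)$ is erasable iff $A\der_G\spic(p,d)$.
\end{lemma}

\begin{proof}
Regard the pictures of a derivation as drawn on $d$. Call $(q,\pi)$
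\emph{consistent} if each block with a terminal label is a single pixel on
which $q$ agrees with $p$. Terminals are written on single pixels and never
rewritten, so a derivation of $\spic(p,d)$ visits only consistent pairs. Such a
pair is completely described by its set of items $(B,e)$, where $e$ runs over
the blocks with a nonterminal label and $B$ is that label. The initial pair is
described by $\{(A,d)\}$, and the final one by $\emptyset$.

In this description, the fixed size steps that preserve consistency are exactly
the applications of productions (a). A variable size step replaces one item by
the labelled blocks of $\Pi(s)$, for some $s\in LOC(\omega)$. Since $s$ is
regional, their labels are distinct, so the step applies a production (b).
Conversely, the blocks in a production (b) form a regional partition of the
picture $s$ that they paint. This partition is $\Pi(s)$, so applying the
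production is a variable size step. As the order of the items in a string has
no effect on their erasure, the two kinds of derivation correspond step by
step. \qed
\end{proof}

\begin{theorem}\label{th:correct}
When Parse stops, $(A,d)\in\mathfrak M$ iff $A\der_G\spic(p,d)$. In particular,
Parse accepts iff $p\in L(G)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sim}, we must show that $\mathfrak M$ ends as the set of
erasable items. Every item added is erasable, by induction on the time of its
addition. At the end, $\mathfrak M$ contains the left part of every production
whose right part lies in $\mathfrak M$. So it contains every erasable item, by
induction on the height of a derivation tree. \qed
\end{proof}

\begin{theorem}\label{th:main}
For every RTG $G$, the parsing problem can be solved in time
$O((m^2n^2)^{|N|+1})$, which is polynomial in the size of the picture.
\end{theorem}

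\begin{proof}
The right part of a production (b) assigns to each nonterminal either one
subdomain or nothing. Try all these assignments, of which there are at most
$(m^2n^2+1)^{|N|}$. For each of them, paint the chosen subdomains on a blank
$m\times n$ array, and check that they do not overlap and that their union is a
subdomain $d$. Then compare the tiles of the painted picture, framed with $\#$,
with each rule $A\to\omega$. This takes time $O(mn)$ and yields at most $|N|$
productions. There are also $O(mn)$ productions of type (a).

So $G_p$ has $O((m^2n^2)^{|N|})$ productions, each with at most $|N|$ items on
the right, and they are listed in time $O((m^2n^2)^{|N|}\,mn)$. A pass over the
list takes time $O((m^2n^2)^{|N|})$. Every pass but the last adds an item, and
there are at most $|N|m^2n^2$ items. \qed
\end{proof}

To obtain a derivation of $p$ as well, store with each item the production that
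first put it into $\mathfrak M$.

\section{Comparison with other parsers}\label{sec:comparison}

\subsection{The original parser}

Statement numbers and details below refer to the arXiv text of \cite{PCC}.
Theorems \ref{th:correct} and \ref{th:main} are Theorems 1 and 2 there. Two
changes account for the shorter proof.

First, we iterate to a fixed point instead of visiting subdomains by increasing
size. Chain rules therefore need no attention. This includes cycles of them,
and rules that rename a block only when it has, say, height one.

Second, we test the tiles themselves. The procedure CheckRule of \cite{PCC}
tests the \emph{adjacency relations} of a rule, that is, which distinct symbols
are horizontal or vertical neighbours. Propositions 3 and 4 and Lemma 1 of that
paper support this test, and we need no counterpart of the two propositions.
The direct test also retains information that the relations lose.

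\begin{example}
For a one-row picture $w$, let $\omega_w=\llbracket\hat w\rrbracket$. Consider
the rules $S\to\omega_{AB}$ and $A\to\omega_{CD}$, together with $B\to a$,
$C\to a$ and $D\to a$. The language is empty, because
$LOC(\omega_{AB})=\{AB\}$ gives $A$ a single pixel, while $A$ derives only
$aa$. However, $AAB$ has the same adjacency relations as $AB$. On input $aaa$,
CheckRule as printed therefore approves the rule for $S$, with $A$ on the first
two pixels and $B$ on the third. Definition \ref{def:item} rejects this
arrangement, since $\omega_{AB}$ has no tile containing $AA$.
\end{example}

\subsection{The parser for Kolam grammars}

CF Kolam grammars in Chomsky normal form can be parsed in time
$O(m^2n^2(m+n))$ \cite{Kolam}, far below the bound of Theorem \ref{th:main}.
The same grammar $G_p$ gives this bound too, if its productions are counted
more carefully. We use a version of the familiar fact that $k$ rectangles
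dividing a rectangle are separated by at most $k-1$ maximal segments (see
\cite{ABP} for such partitions).

\begin{lemma}\label{lem:corners}
Let $s$ be a regional picture with $k$ blocks. Let $I$ be the set of rows, and
$J$ the set of columns, that contain the top-left corner of a block. Then
$|I|+|J|\le k+1$.
\end{lemma}

\begin{proof}
List the top-left corners row by row, from left to right. The first is $(1,1)$.
It suffices to show that each later corner $(i,j)$ shares a row or a column
with an earlier one. This is clear if $i=1$ or $j=1$. Otherwise the block of
$(i-1,j-1)$ is a rectangle that misses $(i,j)$, so it misses $(i,j-1)$ or
$(i-1,j)$. In the first case the block of $(i,j-1)$ has its corner in row $i$,
to the left of $(i,j)$. In the second case the block of $(i-1,j)$ has its
corner in column $j$, above $(i,j)$. \qed
\end{proof}

\begin{proposition}\label{prop:sharp}
Let $r\ge1$, and suppose that for each rule $A\to\omega$ of an RTG the pictures
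in $LOC(\omega)$ have at most $r$ blocks. Then the parsing problem can be
solved in time $O(m^2n^2(m+n)^{r-1})$.
\end{proposition}

\begin{proof}
Let $s\in LOC(\omega)$, with $I$ and $J$ as above. A row outside $I$ repeats
the row above it, and a column outside $J$ repeats the column to its left. So
$s$ is determined by its size, the sets $I\setminus\{1\}$ and
$J\setminus\{1\}$, and its restriction to $I\times J$. For each of the $mn$
possible sizes, Lemma \ref{lem:corners} leaves $O((m+n)^{r-1})$ choices for the
two sets. The restriction has at most $r$ rows and $r$ columns, so it has
$O(1)$ possible values. Test each candidate against the rules, in time $O(mn)$.
If it passes, list its productions for each of its at most $mn$ positions in
$p$. This builds $G_p$ within the stated time.

The erasable items can then be found in time linear in the size of $G_p$, by
the standard method of Dowling and Gallier \cite{DG}. Each production keeps a
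counter of the items in its right part that are not yet in $\mathfrak M$. When
an item first enters $\mathfrak M$, the counters of the productions in whose
right parts it occurs are decreased. A production whose counter is zero adds
its left part to $\mathfrak M$. Each occurrence of an item is handled at most
once. \qed
\end{proof}

One can always take $r=|N|$. The RTGs that encode Kolam grammars in Chomsky
normal form \cite[Section 5.1]{PCC} admit $r=2$, which gives the bound of
\cite{Kolam}.

\section{Summary}

A regional rule can be applied inside a given picture in only polynomially many
ways, and each of them can be checked by reading its tiles. These applications
are the productions of a string grammar, for which parsing amounts to erasing
one nonterminal. This proves the polynomial parsing theorem for all regional
tile grammars, with the original bound. Counting corners improves the bound to
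$O(m^2n^2(m+n)^{|N|-1})$.

\end{document}
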